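\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\nu}}

\begin{document}

\title[Logistic equation with sublinear boundary harvesting]{A short proof of multiplicity for the logistic equation with sublinear boundary harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35J25, 35J65, 35B09, 47H11, 92D40}

\keywords{logistic elliptic equation, sublinear boundary condition, positive solution, subcontinuum, Leray--Schauder degree, maximum principle}


\begin{abstract}
Consider $-\Delta u=u-u^p$ in a smooth bounded domain $\Omega$, with $\dn{u}=-\lambda u^q$ on $\dO$ and $0<q<1<p$. Let $\lambda_\Omega$ be the first Dirichlet eigenvalue of $-\Delta$. For subcritical $p$ and $\lambda_\Omega>1$, Umezu proved that there are two positive solutions when $\lambda>0$ is small and none when $\lambda$ is large. We give a short proof of this theorem, including the profile and the instability of the second solution, and of the other three main results of his paper. The constant solution is continued by the Leray--Schauder degree, and two pointwise comparisons decide where the branch goes. The proof is valid for every $p>1$. It also shows that positive solutions never vanish on $\dO$, which answers a question from the same paper.
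\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a smooth bounded domain of $\mathbb{R}^N$, $N\geq1$. This paper concerns the problem
\begin{align}\label{p}
\begin{cases}
-\Delta u=u-u^p & \mbox{ in }\Omega,\\
u\geq0 & \mbox{ in }\Omega,\\
\dn{u}=-\lambda u^q & \mbox{ on }\dO,
\end{cases}
\end{align}
where
\begin{itemize}\setlength{\itemsep}{0.1cm}
\item $0<q<1<p$, with no upper bound on $p$;
\item the parameter $\lambda$ ranges over $[0,\infty)$;
\item $\nu$ denotes the exterior unit normal.
\end{itemize}

By a \textit{nonnegative solution} we mean a function $0\leq u\in H^1(\Omega)\cap L^{p+1}(\Omega)$ such that
\begin{align}\label{def}
\int_\Omega(\nabla u\nabla\varphi-u\varphi+u^p\varphi)+\lambda\int_{\dO}u^q\varphi=0,\quad \varphi\in H^1(\Omega)\cap L^{p+1}(\Omega).
\end{align}
It is \textit{positive} if $u>0$ in $\Omega$. For subcritical $p$ we have $H^1(\Omega)\subset L^{p+1}(\Omega)$, so this is the usual notion of weak solution. For a solution with $u>0$ in $\Ob$, the linearized problem is
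\begin{align*}
\begin{cases}
-\Delta\varphi=(1-pu^{p-1})\varphi+\gamma\varphi & \mbox{ in }\Omega,\\
\dn{\varphi}=-\lambda qu^{q-1}\varphi+\gamma\varphi & \mbox{ on }\dO.
\end{cases}
\end{align*}
Its smallest eigenvalue $\gamma_1$ is the minimum of
\begin{align}\label{Q}
Q_{\lambda,u}(\varphi)=\int_\Omega\bigl(|\nabla\varphi|^2+(pu^{p-1}-1)\varphi^2\bigr)+\lambda q\int_{\dO}u^{q-1}\varphi^2
\end{align}
over $\varphi\in H^1(\Omega)$ with $\int_\Omega\varphi^2+\int_{\dO}\varphi^2=1$. We call $u$ \textit{asymptotically stable} if $\gamma_1>0$ and \textit{unstable} if $\gamma_1<0$.

The model comes from Grass, Uecker and Upmann \cite{GUU}: $u$ is the density of fish in a lake, and $\lambda$ measures the fishing effort along the shore. Its positive solutions were described by Umezu \cite{U1} for subcritical $p$. The picture depends on the first eigenvalue $\lambda_\Omega$ of $-\Delta$ under the Dirichlet condition, whose positive eigenfunction $\phi_\Omega$ we normalize by $\max\phi_\Omega=1$.

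In \cite{U1}, two solutions are found for $\lambda_\Omega>1$ by minimizing on two parts of a Nehari manifold. A continuum of solutions is built separately, by regularizing $u^q$, bifurcating from $u=0$, and taking a limit of continua. The case $\lambda_\Omega<1$ is treated by sub- and supersolutions. We know of no other proof of these results. The sequels \cite{U2,U3} treat large $\lambda$ and the case $\lambda_\Omega=1$, and \cite{U3} again uses regularization.

We obtain all these solutions from one continuation argument, started at $(\lambda,u)=(0,1)$ instead of at $u=0$. The degree requires only that the nonlinearity be continuous. A derivative is needed only near the starting point, where $u^q$ is smooth, so nothing has to be regularized.

The four theorems below contain Theorems 1.1, 1.2, 1.4 and 1.5 of \cite{U1}, in that order. Fix any $\theta\in(0,1)$. The first theorem does not involve $\lambda_\Omega$.

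\begin{theorem}\label{th1}
For $\lambda>0$, every nonnegative solution $u\neq0$ of \eqref{p} lies in $C^{2+\theta}(\Ob)$ and satisfies $0<u<1$ in $\Ob$. Moreover, there are $\overline\lambda,\rho>0$ and a smooth curve $[0,\overline\lambda)\ni\lambda\mapsto u_{1,\lambda}\in C^{2+\theta}(\Ob)$ of asymptotically stable positive solutions with $u_{1,0}=1$, such that $u_{1,\lambda}$ is the only solution for $\lambda$ with $\|u-1\|_\infty<\rho$.
\end{theorem}

When $\lambda_\Omega<1$, Brezis and Oswald \cite{BO} showed that $-\Delta u=u-u^p$ has exactly one nonzero nonnegative solution $u_{\mathcal D}$ in $H^1_0(\Omega)\cap L^\infty(\Omega)$. The second theorem deals with this case.

\begin{theorem}\label{th2}
Let $\lambda_\Omega<1$. For each $\lambda>0$, problem \eqref{p} has a solution in $C^{2+\theta}(\Ob)$ that is positive in $\Ob$. In addition:
\begin{enumerate}\setlength{\itemsep}{0.1cm}
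\item[(i)] for small $\lambda>0$, the only positive solution is $u_{1,\lambda}$;
\item[(ii)] if $u_n$ is a positive solution for $\lambda_n\to\infty$, then $u_n\to u_{\mathcal D}$ in $H^1(\Omega)$.
\end{enumerate}
\end{theorem}

The third is the multiplicity theorem, which is our main concern.

\begin{theorem}\label{th3}
Let $\lambda_\Omega>1$. For large $\lambda$, problem \eqref{p} has no positive solution. There is $\hat\lambda>0$ such that, for $0<\lambda<\hat\lambda$, it has the positive solution $U_{1,\lambda}=u_{1,\lambda}$ and at least one other positive solution $U_{2,\lambda}$. As $\lambda\to0^+$, we have $U_{1,\lambda}\to1$ in $C^{2+\theta}(\Ob)$. For every choice of $U_{2,\lambda}$, we have $U_{2,\lambda}\to0$ in $H^1(\Omega)$ and in $C(\Ob)$, and:
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item[(i)] every sequence $\lambda_n\to0^+$ has a subsequence along which $\lambda_n^{-\frac1{1-q}}U_{2,\lambda_n}$ converges in $H^1(\Omega)$ to a solution $v_0$, positive in $\Ob$, of
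\begin{align}\label{lp}
\begin{cases}
-\Delta v=v & \mbox{ in }\Omega,\\
\dn{v}=-v^q & \mbox{ on }\dO;
\end{cases}
\end{align}
\item[(ii)] $U_{2,\lambda}$ is unstable for $0<\lambda<\hat\lambda$.
\end{enumerate}
\end{theorem}

The fourth theorem gives the branch on which we find $U_{2,\lambda}$.

\begin{theorem}\label{th4}
Let $\lambda_\Omega>1$. There is a compact connected set $\mathcal C_0\subset[0,\infty)\times C(\Ob)$ of nonnegative solutions $(\lambda,u)$ of \eqref{p} such that:
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item[(i)] $\mathcal C_0$ contains $(0,0)$ and $(0,1)$;
\item[(ii)] at all its other points, $\lambda>0$ and $u$ is a positive solution;
\item[(iii)] $\mathcal C_0$ contains $(\lambda,u_{1,\lambda})$ for $0\leq\lambda<\overline\lambda$.
\end{enumerate}
\end{theorem}

\begin{rem}
\strut
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item[(i)] Whether a positive solution can vanish somewhere on $\dO$ is posed as an open question in \cite{U1}. It was ruled out for $\lambda_\Omega<1$ in \cite[Theorem 1.1]{U2}, and the general case is still listed as unknown in \cite{U3}. Theorem \ref{th1} settles it. For this reason Theorem \ref{th3}(ii) needs no positivity hypothesis, unlike its counterpart in \cite{U1}.
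\item[(ii)] The proof in \cite{U1} also characterizes two solutions as constrained minimizers and gives a variational estimate for the range of multiplicity. Neither is part of the theorems there, and our method does not give them.
\end{enumerate}
\end{rem}

The continuation argument is the classical one of Leray and Schauder \cite{LS} and Rabinowitz \cite{Ra}. Comparison at a touching point is a standard form of the maximum principle \cite{PW}. From \cite{U1} we keep the implicit function argument at $(0,1)$, the energy argument for $\lambda\to\infty$, the scaling by $\lambda^{1/(1-q)}$, and the quantity \eqref{Qu} that detects instability. It is also noted there that a positive solution cannot be $C^1$ at a boundary zero, and we complete this observation by showing that it is always $C^1$. No result of \cite{U1,U2,U3} is used in the proofs.

\begin{description}
\item[Notation] $X=C(\Ob)$, with norm $\|\cdot\|_\infty$, and $u^{\pm}=\max\{\pm u,0\}$. The set of pairs $(\lambda,u)$ such that $\lambda\geq0$ and $u\neq0$ is a nonnegative solution of \eqref{p} is denoted by $\mathcal S$. The pairs $(\lambda,0)$ are the \textit{trivial} solutions.
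\end{description}

Section \ref{sec:local} writes \eqref{p} as a fixed point equation and proves Theorem \ref{th1}. Section \ref{sec:degree} contains the two comparisons, the degree argument and the proof of Theorem \ref{th4}. Section \ref{sec:asympt} studies the limits $\lambda\to\infty$ and $\lambda\to0^+$ and proves Theorems \ref{th2} and \ref{th3}.

\section{Positivity and local existence via the implicit function theorem}
\label{sec:local}

Let $S(h,k)\in H^1(\Omega)$ be the weak solution $z$ of the linear problem
\[
-\Delta z+(p-1)z=h\ \mbox{ in }\Omega,\qquad \dn{z}=k\ \mbox{ on }\dO.
\]
We use three standard facts about it, all elementary when $N=1$.
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item[(L1)] $S$ is bounded from $L^\infty(\Omega)\times L^\infty(\dO)$ into $H^1(\Omega)$, and into $C^\alpha(\Ob)$ for some $\alpha\in(0,1)$ \cite[Proposition 3.6]{Ni}.
\item[(L2)] If $h$ is bounded and $k$ is H\"older continuous, then $S(h,k)\in C^{1+\beta}(\Ob)$ for some $\beta\in(0,1)$ \cite[Theorem 2]{Li}.
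\item[(L3)] For each $\beta\in(0,1)$, $S$ is bounded from $C^\beta(\Ob)\times C^{1+\beta}(\dO)$ into $C^{2+\beta}(\Ob)$ \cite[Section 6.7]{GT}.
\end{enumerate}

We begin with regularity and pointwise bounds.

\begin{prop}\label{prop:pos}
Let $(\lambda,u)\in\mathcal S$. Then $u\in C^{2+\theta}(\Ob)$ and $u>0$ in $\Ob$. If $\lambda=0$, then $u\equiv1$. If $\lambda>0$, then $u<1$ in $\Ob$.
\end{prop}

\begin{proof}
The choice $\varphi=(u-1)^+$ in \eqref{def} gives $\int_\Omega(u^p-u)(u-1)^+\leq0$, so $u\leq1$. Hence \eqref{def} extends by density to all $\varphi\in H^1(\Omega)$, and it reads
\begin{align}\label{fix}
u=S(pu-u^p,\,-\lambda u^q).
\end{align}
By (L1), $u$ is H\"older continuous, and therefore so is $u^q$. By (L2), $u\in C^{1+\beta}(\Ob)$, so the boundary condition holds pointwise. Also $u\in C^2(\Omega)$ by interior regularity.

Since $-\Delta u=u-u^p\geq0$, the strong maximum principle gives $u>0$ in $\Omega$. If $u(x_0)=0$ at some $x_0\in\dO$, Hopf's lemma for superharmonic functions gives $\dn{u}(x_0)<0$, whereas the boundary condition gives $\dn{u}(x_0)=0$. Thus $u>0$ in $\Ob$. Now $u^p$ and $u^q$ are as regular as $u$, and two applications of (L3) give $u\in C^{2+\theta}(\Ob)$.

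If $\lambda=0$, then $\varphi=1$ gives $\int_\Omega(u-u^p)=0$, so $u\equiv1$. If $\lambda>0$, then $\dn{u}<0$, so $u$ does not attain its maximum on $\dO$. Moreover,
\[
(-\Delta+p-1)(1-u)=u^p-pu+p-1\geq0,
\]
so $1-u>0$ in $\Omega$ by the strong maximum principle. Hence $u<1$ in $\Ob$.
\end{proof}

Guided by \eqref{fix}, we define $T:\mathbb R\times X\to X$ by
\[
T(\lambda,u)=S\bigl(pu^+-(u^+)^p,\,-\lambda(u^+)^q\bigr).
\]
By (L1) and the Arzel\`a--Ascoli theorem, $T$ is continuous and maps bounded sets to relatively compact sets.

\begin{lem}\label{lem:T}
For $\lambda\geq0$, the fixed points of $T(\lambda,\cdot)$ are exactly the nonnegative solutions of \eqref{p}. For each $L>0$, the nonnegative solutions $(\lambda,u)$ with $0\leq\lambda\leq L$ form a compact subset of $\mathbb R\times X$.
\end{lem}

\begin{proof}
Nonnegative solutions are fixed points by \eqref{fix}. Conversely, let $u=T(\lambda,u)$. Both arguments of $S$ vanish where $u<0$, so testing with $u^-$ gives $\int_\Omega(|\nabla u^-|^2+(p-1)(u^-)^2)=0$. Thus $u\geq0$, and $u$ satisfies \eqref{def}. The set in the second assertion is closed, and it is bounded because $0\leq u\leq1$. It is therefore compact, by the compactness of $T$.
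\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The first assertion is in Proposition \ref{prop:pos}. Near $(0,1)$ the map $T$ is smooth, both as a map $\mathbb R\times X\to X$ and, by (L3), as a map $\mathbb R\times C^{2+\theta}(\Ob)\to C^{2+\theta}(\Ob)$. Since $pt-t^p$ has value $p-1$ and derivative $0$ at $t=1$,
\begin{align}\label{DT}
T(0,1)=1,\qquad D_uT(0,1)=0.
\end{align}
So the implicit function theorem applies to $u-T(\lambda,u)=0$ in both spaces. In $C^{2+\theta}(\Ob)$ it gives the smooth curve $u_{1,\lambda}$, and in $X$ it gives the local uniqueness. After decreasing $\overline\lambda$, we have $pu_{1,\lambda}^{p-1}>1$ in $\Ob$. Then the form \eqref{Q} is positive definite, so $\gamma_1>0$.
\end{proof}

\section{Existence of a subcontinuum via degree theory}
\label{sec:degree}

The size of $\lambda_\Omega$ enters through the following two comparisons.

\begin{prop}\label{prop:bound}
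\strut
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item[(i)] If $\lambda_\Omega>1$, there is $K>0$ such that $\lambda\leq K\|u\|_\infty^{1-q}\leq K$ for all $(\lambda,u)\in\mathcal S$.
\item[(ii)] If $\lambda_\Omega<1$, then $u\geq(1-\lambda_\Omega)^{\frac1{p-1}}\phi_\Omega$ for all $(\lambda,u)\in\mathcal S$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The form $\int_\Omega(|\nabla\zeta|^2-\zeta^2)$ is coercive on $H^1_0(\Omega)$. Hence $-\Delta\zeta-\zeta=1$ has a solution $\zeta\in H^1_0(\Omega)$, smooth in $\Ob$, and testing with $\zeta^-$ shows that $\zeta\geq0$. Thus $\psi=1+\zeta$ satisfies
\[
-\Delta\psi=\psi\geq1\ \mbox{ in }\Omega,\qquad \psi=1\ \mbox{ on }\dO.
\]
Let $t=\max_{\Ob}u/\psi$. Then $t\psi-u$ is nonnegative and vanishes at some $x_0\in\Ob$. If $x_0$ were in $\Omega$, we would have
\[
0\leq\Delta(t\psi-u)(x_0)=-u(x_0)^p<0.
\]
So $x_0\in\dO$, whence $t=u(x_0)\leq\|u\|_\infty$ and
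\[
0\geq\dn{(t\psi-u)}(x_0)=t\dn{\psi}(x_0)+\lambda t^q.
\]
The claim follows with $K=\max_{\dO}|\dn{\psi}|$.

(ii) Since $u>0$ in $\Ob$, the quotient $u/\phi_\Omega$ tends to $\infty$ at $\dO$. It therefore attains its minimum $t$ at some $x_0\in\Omega$, and
\[
0\leq\Delta(u-t\phi_\Omega)(x_0)=u(x_0)\bigl(u(x_0)^{p-1}-1+\lambda_\Omega\bigr).
\]
Hence $t\geq t\phi_\Omega(x_0)=u(x_0)\geq(1-\lambda_\Omega)^{\frac1{p-1}}$.
\end{proof}

Next we recall two topological facts.
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item[(T1)] If a component $A$ of a compact metric space is disjoint from a closed subset $B$, then the space is the disjoint union of two compact sets containing $A$ and $B$, respectively \cite[Chapter I]{Wh}.
\item[(T2)] Let $W$ be bounded and relatively open in $[0,L]\times X$, and put $W_\lambda=\{u:(\lambda,u)\in W\}$. If $u\neq T(\lambda,u)$ on $\overline W\setminus W$, then the Leray--Schauder degree $\deg(I-T(\lambda,\cdot),W_\lambda,0)$ is the same for all $\lambda\in[0,L]$. This is the homotopy invariance of the degree \cite{LS}, \cite[Section 11]{Am}.
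\end{enumerate}

Let $\mathcal C$ be the connected component of $(0,1)$ in $\mathcal S\subset[0,\infty)\times X$. It is closed in $\mathcal S$. So, by Lemma \ref{lem:T}, every point of $\overline{\mathcal C}\setminus\mathcal C$ is a trivial solution.

\begin{prop}\label{prop:alt}
Either $\mathcal C$ contains a solution for every $\lambda\geq0$, or $\overline{\mathcal C}$ contains a trivial solution.
\end{prop}

\begin{proof}
Suppose that neither holds. Then the projection of $\mathcal C$ to the $\lambda$-axis is a bounded interval, and $\mathcal C$ is closed. By Lemma \ref{lem:T}, $\mathcal C$ is compact. So for large $L$ it lies in
\[
V=\{(\lambda,u)\in[0,\infty)\times X:\ \lambda<L,\ L^{-1}<\|u\|_\infty<L\}.
\]
The set $\Sigma=\mathcal S\cap\overline V$ is compact, and $\mathcal C$ is a component of $\Sigma$ disjoint from the closed subset $\Sigma\setminus V$. By (T1), $\Sigma$ is the disjoint union of compact sets $\Sigma_1$ and $\Sigma_2$ with $\mathcal C\subset\Sigma_1\subset V$. Let $W$ be an open neighborhood of $\Sigma_1$ in $[0,\infty)\times X$ so small that $\overline W\subset V\setminus\Sigma_2$. All fixed points in $\overline W$ belong to $\Sigma_1\subset W$, and $W_L$ is empty. Thus (T2) gives
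\[
\deg(I-T(0,\cdot),W_0,0)=0.
\]

On the other hand, $u=1$ is the only fixed point of $T(0,\cdot)$ in $W_0$, by Proposition \ref{prop:pos}. By \eqref{DT}, $\|T(0,u)-1\|_\infty<\|u-1\|_\infty$ on a small sphere centered at $1$. So the linear homotopy from $T(0,\cdot)$ to the constant map $1$ has no fixed point on this sphere, and the degree equals $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Set $\mathcal C_0=\overline{\mathcal C}$. This set is connected, and by continuity the inequality $\lambda\leq K\|u\|_\infty^{1-q}\leq K$ of Proposition \ref{prop:bound}(i) holds on it. By Lemma \ref{lem:T}, it is a compact set of nonnegative solutions. Since $\lambda\leq K$, Proposition \ref{prop:alt} shows that it contains a trivial solution. By the same inequality, the only trivial solution it can contain is $(0,0)$. Hence $\mathcal C_0=\mathcal C\cup\{(0,0)\}$, and (i) and (ii) follow from Proposition \ref{prop:pos}. Finally, the curve in (iii) is a connected subset of $\mathcal S$ through $(0,1)$, so it lies in $\mathcal C$.
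\end{proof}

\section{Asymptotic profiles and multiplicity of positive solutions}
\label{sec:asympt}

Taking $\varphi=u$ in \eqref{def}, we see that every $(\lambda,u)\in\mathcal S$ satisfies
\begin{align}\label{energy}
\int_\Omega|\nabla u|^2+\lambda\int_{\dO}u^{q+1}=\int_\Omega(u^2-u^{p+1})\leq|\Omega|\,\|u\|_\infty^2.
\end{align}

\subsection{The limit $\lambda\to\infty$}

\begin{prop}\label{prop:infty}
Let $\lambda_\Omega<1$. If $(\lambda_n,u_n)\in\mathcal S$ and $\lambda_n\to\infty$, then $u_n\to u_{\mathcal D}$ in $H^1(\Omega)$.
\end{prop}

\begin{proof}
By \eqref{energy}, $u_n$ is bounded in $H^1(\Omega)$, and $\int_{\dO}u_n^2\leq\int_{\dO}u_n^{q+1}\to0$. So any subsequence has a further subsequence converging weakly in $H^1(\Omega)$, and a.e., to some $u\in H^1_0(\Omega)$ with $0\leq u\leq1$. Passing to the limit in \eqref{def} with $\varphi\in C_c^\infty(\Omega)$ gives $-\Delta u=u-u^p$. Proposition \ref{prop:bound}(ii) gives $u\neq0$, so $u=u_{\mathcal D}$. By \eqref{energy} and dominated convergence,
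\[
\limsup_{n\to\infty}\int_\Omega|\nabla u_n|^2\leq\int_\Omega(u_{\mathcal D}^2-u_{\mathcal D}^{p+1})=\int_\Omega|\nabla u_{\mathcal D}|^2.
\]
The convergence is therefore strong. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\subsection{The limit $\lambda\to0^+$}

\begin{lem}\label{lem:zero}
If $(\lambda_n,u_n)\in\mathcal S$, $\lambda_n\to0$ and $u_n\neq u_{1,\lambda_n}$, then $u_n\to0$ in $X$ and in $H^1(\Omega)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:T}, $\{u_n\}$ is relatively compact in $X$, and its limit points are solutions for $\lambda=0$. These are $0$ and $1$, by Proposition \ref{prop:pos}. The local uniqueness in Theorem \ref{th1} excludes $1$. Convergence in $H^1(\Omega)$ then follows from \eqref{energy}.
\end{proof}

One rescaling gives both the profile and the instability of small solutions.

\begin{prop}\label{prop:profile}
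Let $\lambda_\Omega>1$, and let $(\lambda_n,u_n)\in\mathcal S$ with $\lambda_n>0$ and $\|u_n\|_\infty\to0$. Along a subsequence, $u_n$ is unstable, and $\lambda_n^{-\frac1{1-q}}u_n$ converges in $H^1(\Omega)$ to a solution of \eqref{lp} that is positive in $\Ob$.
\end{prop}

\begin{proof}
Put $M_n=\|u_n\|_\infty$, $w_n=u_n/M_n$ and $\kappa_n=\lambda_nM_n^{q-1}$. Proposition \ref{prop:bound}(i) says that $\kappa_n\leq K$, and \eqref{fix} becomes
\[
w_n=S\bigl(pw_n-M_n^{p-1}w_n^p,\,-\kappa_nw_n^q\bigr).
\]
The arguments of $S$ are uniformly bounded. By (L1), along a subsequence, $\kappa_n\to\kappa$ and $w_n\to w$ in $X$, where $w\geq0$ and $\|w\|_\infty=1$. The arguments of $S$ then converge uniformly, so $w_n\to w$ in $H^1(\Omega)$ as well, and $w=S(pw,-\kappa w^q)$. That is,
\[
-\Delta w=w\ \mbox{ in }\Omega,\qquad \dn{w}=-\kappa w^q\ \mbox{ on }\dO.
\]
Testing with $1$ gives $\kappa\int_{\dO}w^q=\int_\Omega w>0$, so $\kappa>0$. As in the proof of Proposition \ref{prop:pos}, (L2) and Hopf's lemma give $w>0$ in $\Ob$. Hence
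\[
\lambda_n^{-\frac1{1-q}}u_n=\kappa_n^{-\frac1{1-q}}w_n\longrightarrow v_0:=\kappa^{-\frac1{1-q}}w\quad\mbox{ in }H^1(\Omega),
\]
and $v_0$ solves \eqref{lp}.

By \eqref{Q} and the identity in \eqref{energy}, every $(\lambda,u)\in\mathcal S$ satisfies
\begin{align}\label{Qu}
Q_{\lambda,u}(u)=(p-1)\int_\Omega u^{p+1}-(1-q)\lambda\int_{\dO}u^{q+1}.
\end{align}
Therefore
\begin{align*}
Q_{\lambda_n,u_n}(w_n)&=(p-1)M_n^{p-1}\int_\Omega w_n^{p+1}-(1-q)\kappa_n\int_{\dO}w_n^{q+1}\\
&\longrightarrow-(1-q)\kappa\int_{\dO}w^{q+1}<0,
\end{align*}
so $\gamma_1<0$ for large $n$.
\end{proof}

The two remaining theorems now follow.

\begin{proof}[Proof of Theorem \ref{th2}]
By Proposition \ref{prop:bound}(ii), $\|u\|_\infty$ is bounded away from zero on $\mathcal S$. So $\overline{\mathcal C}$ contains no trivial solution, and Proposition \ref{prop:alt} provides a solution in $\mathcal S$ for every $\lambda>0$. It is regular and positive in $\Ob$ by Proposition \ref{prop:pos}. The same lower bound and Lemma \ref{lem:zero} give (i). Assertion (ii) is Proposition \ref{prop:infty}.
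\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Proposition \ref{prop:bound}(i), there is no positive solution for $\lambda>K$. The assertions on $U_{1,\lambda}$ are in Theorem \ref{th1}. By Lemma \ref{lem:zero}, we may choose $\hat\lambda\in(0,\overline\lambda)$ such that, for $0\leq\lambda<\hat\lambda$, we have $\|u_{1,\lambda}\|_\infty>\frac12$, while every other positive solution has $\|u\|_\infty<\frac12$.

Fix $\mu\in(0,\hat\lambda)$. The continuous function
\[
(\lambda,u)\longmapsto\max\{\lambda/\mu,\ 2\|u\|_\infty\}
\]
equals $0$ at $(0,0)$ and $2$ at $(0,1)$. So it equals $1$ at some point $(\lambda,u)$ of the connected set $\mathcal C_0$. This point is not $(0,0)$, hence $u$ is a positive solution, with $\lambda\leq\mu$ and $\|u\|_\infty\leq\frac12$. By the choice of $\hat\lambda$, we have $u\neq u_{1,\lambda}$ and $\|u\|_\infty<\frac12$. The maximum can then equal $1$ only if $\lambda=\mu$. Thus $u$ is a second positive solution for the parameter $\mu$.

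For any choice of second solutions $U_{2,\lambda}$, Lemma \ref{lem:zero} gives $U_{2,\lambda}\to0$, and Proposition \ref{prop:profile} gives (i). The same two results show that there is no sequence $(\lambda_n,u_n)\in\mathcal S$ with $\lambda_n\to0^+$, $u_n\neq u_{1,\lambda_n}$ and $\gamma_1\geq0$ for all $n$. Hence (ii) holds after decreasing $\hat\lambda$.
\end{proof}

\end{document}
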